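# The Bethe Permanent in Polynomially Many Sum-Product Iterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vontobel showed that the sum-product algorithm (SPA) converges to the Bethe permanent of a positive matrix, at a speed that depends on the matrix.

In this paper we bound the number of iterations for all non-negative matrices. Consider an $n\times n$ matrix whose non-zero entries differ by a factor of at most $\kappa$. After $O(n^3\varepsilon^{-1}\log(n\kappa/\varepsilon))$ iterations of the unmodified SPA, a moving average of the messages gives the Bethe permanent to within a factor $e^{\varepsilon}$, along with a certificate of this accuracy. The bound extends to arbitrary positive initial messages. In that generality its dependence on $n$ and $\varepsilon$ is optimal up to the logarithm, however the messages are averaged. Without averaging, the number of iterations can be exponential in the input length, even for positive $4\times4$ matrices.

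We also disprove the strongest of Vontobel's conjectures on permanents of lifted matrices.

## I. Introduction

We are concerned with the following two functions of a matrix.

**Definition 1.** Let $\theta$ be a non-negative $n\times n$ matrix with support $\mathcal E=\{(i,j):\theta_{ij}>0\}$, and let $\Gamma$ be the set of doubly stochastic matrices supported on $\mathcal E$. The permanent and the Bethe permanent of $\theta$ are
$$\operatorname{perm}(\theta)=\sum_{\sigma}\prod_i\theta_{i,\sigma(i)},\qquad \operatorname{perm}_{\rm B}(\theta)=\exp\Big(-\min_{\gamma\in\Gamma}F_{\rm B}(\gamma)\Big).$$
Here $\sigma$ runs over the permutations of $\{1,\dots,n\}$, and
$$F_{\rm B}(\gamma)=\sum_{e\in\mathcal E}\Big(\gamma_e\log\frac{\gamma_e}{\theta_e}-(1-\gamma_e)\log(1-\gamma_e)\Big)$$
is the Bethe free energy function. □

By results of Gurvits [4] and of Anari and Rezaei [5],
$$\operatorname{perm}_{\rm B}(\theta)\le\operatorname{perm}(\theta)\le2^{n/2}\operatorname{perm}_{\rm B}(\theta).$$

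### A. Complexity of Computing the Bethe Permanent

Vontobel [1] proved that $F_{\rm B}$ is convex, so general convex programming methods can minimize it in polynomial time. The practical appeal of the Bethe permanent, however, comes from the SPA [2], [3], which needs only $O(|\mathcal E|)$ arithmetic operations per iteration.

The convergence theorem for the SPA is [1, Theorem 32]. It assumes that $n\ge3$, that $\theta$ is positive, and that $F_{\rm B}$ is minimized in the interior or at a vertex of $\Gamma$. It states that the beliefs converge to the minimizer, and that the estimate of $\operatorname{perm}_{\rm B}(\theta)$ after $t$ iterations has error at most $Ce^{-\nu t}$. The constants $C$ and $\nu$ depend on $\theta$ and on the initial messages, so no polynomial iteration bound follows. Sharper speed estimates were left as an open problem.

### B. Results

Let $\kappa$ be the ratio of the largest to the smallest non-zero entry of $\theta$, and let $\kappa_0$ be the same ratio for the initial messages.

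- For every non-negative matrix, a moving average of the SPA messages gives $\log\operatorname{perm}_{\rm B}(\theta)$ to within $\varepsilon$ after
$$\frac{12n^2}{\varepsilon}\Big(n\log\frac{18n^4\kappa}{\varepsilon}+\log\kappa_0\Big)$$
iterations (Theorem 11). Nothing is assumed about the location or the uniqueness of the minimizer. For positive matrices, the factor $n$ in front of the first logarithm can be dropped.
- With damping and truncation of the messages, the last iterate also satisfies a polynomial bound (Theorem 12).
- No such bound holds for the last undamped iterate, which is the one analyzed in [1]. It can need $\Omega(\kappa)$ iterations (Example 14). In a boundary case its error decays only like $t^{-2}$, so the exponential estimate in [1] needs a further hypothesis (Example 13).
- For suitable zero/one matrices and initial messages, every average of the messages needs $\Omega(n^3/\varepsilon)$ iterations (Theorem 15). This matches Theorem 11 up to a logarithmic factor.

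We also show that the stronger part of [1, Conjecture 52], on the coefficients of permanents of lifted matrices, fails by a factor that is exponential in $n$ (Theorem 16).

### C. Related Work

Huang and Vontobel [6] extended the convergence theorem of [1] to factor graphs built from real stable polynomials, assuming that a positive fixed point exists. Bayati and Nair [7] and Williams and Lau [8] proved contraction estimates for models in which vertices may stay unmatched. Their contraction factors tend to one in the perfect matching limit. For the max-product algorithm, Bayati, Shah, and Sharma [9] gave a bound in terms of the gap between the two best matchings. To the best of our knowledge, no iteration bound polynomial in $n$, $\log\kappa$, and $1/\varepsilon$ was known for computing the Bethe permanent with the SPA. The recent papers [15]–[17] address a different question, namely how to improve on the approximation factor $2^{n/2}$.

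Several ideas in our proofs have precedents.

- Koehler [10] used monotonicity and concavity of the message update to obtain polynomial rates for ferromagnetic Ising models.
- Building approximate sub-eigenvectors from an orbit, and bounding iteration counts by the range of such vectors, are techniques from non-linear Perron–Frobenius theory. See Gaubert and Gunawardena [11] and Allamigeon, Gaubert, Katz, and Skomra [12]. The fixed-point argument in Appendix A is also standard in that theory.
- The rounding step in Theorem 8 parallels the treatment of nearly doubly stochastic matrices by Linial, Samorodnitsky, and Wigderson [13].

The difficulty specific to our setting is that the SPA need not have a fixed point, or even an approximate one. Some messages may tend to zero and others to infinity exponentially fast.

Concerning lifted matrices, Huang, Kashyap, and Vontobel [18] proved the versions of [1, Conjectures 51 and 52] that average over all liftings. Csikvári's argument [20] covers each individual lifting of degree two. A proof for individual liftings of every degree was claimed in [19] and was reported to be incomplete in [18].

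### D. Overview of the Paper

Section II states the SPA update rules. Section III shows how a message vector certifies bounds on the Bethe permanent. Section IV proves the iteration bounds, and Section V shows their limits. Section VI treats lifted matrices, and Section VII concludes. Three longer proofs are in the appendices.

### E. Basic Notations and Definitions

Vectors are indexed by $\mathcal E$, which we view as the edge set of a bipartite graph between rows and columns. Sums along a row or a column run over edges only. Inequalities between vectors are entrywise, and $\mathbf 1$ is the all-one vector. Logarithms are natural, and $0\log0=0$. We write
$$\bar a=\mathbf 1-a,\qquad D(a\|b)=\sum_ea_e\log\frac{a_e}{b_e},\qquad x^+=\max(x,0).$$

**Assumption 2.** In Sections II–V, $\operatorname{perm}(\theta)>0$, and every row and column of $\theta$ has at least two positive entries. □

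The second condition only prevents divisions by zero in the SPA, and it loses no generality. If $\theta_{ij}$ is the only positive entry of its row or column, then $\gamma_{ij}=1$ for all $\gamma\in\Gamma$. Deleting row $i$ and column $j$ then divides the Bethe permanent by $\theta_{ij}$.

We use the following result from [1].

**Theorem 3** (Vontobel [1, Theorem 20]). *The function $S(x)=\sum_l\big(-x_l\log x_l+(1-x_l)\log(1-x_l)\big)$ is concave on the set of probability vectors of any given length.*

Since $F_{\rm B}$ is a linear function minus the sum of $S$ over the columns, $F_{\rm B}$ is convex.

## II. Sum-Product Algorithm Message Update Rules

**Definition 4.** Given a positive vector $u^{(0)}$, the SPA computes, for $t\ge1$,
$$v^{(t)}_{ij}=\frac{\theta_{ij}}{\sum_{j'\ne j}u^{(t-1)}_{ij'}},\qquad u^{(t)}_{ij}=\frac{\theta_{ij}}{\sum_{i'\ne i}v^{(t)}_{i'j}}.$$
We write $u^{(t)}=f(u^{(t-1)})$ and $\kappa_0=\max_eu^{(0)}_e/\min_eu^{(0)}_e$. For positive vectors $u$ and $v$, put $U_i=\sum_ju_{ij}$, $V_j=\sum_iv_{ij}$, and
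$$\Phi(u,v)=\sum_i\log U_i+\sum_j\log V_j-\sum_e\log\Big(1+\frac{u_ev_e}{\theta_e}\Big).\qquad\square$$

These are the rules of [1, Lemma 29]. Our $u_e$ and $v_e$ are the left-going and right-going inverse likelihood ratios, multiplied by $\sqrt{\theta_e}$. The *standard initialization* sets all likelihood ratios to one, so that $u^{(0)}_e=\sqrt{\theta_e}$ and $\kappa_0=\sqrt\kappa$. The function $-\Phi$ is the pseudo-dual function of [1, Lemma 31], and the estimate studied in [1] is $\exp\Phi(u^{(t)},v^{(t)})$.

With $L_{ij}(u)=\sum_{j'\ne j}u_{ij'}$, one iteration reads
$$f(u)_{ij}=\theta_{ij}\Big(\sum_{i'\ne i}\frac{\theta_{i'j}}{L_{i'j}(u)}\Big)^{-1}.\tag{1}$$
We extend $f$ to non-negative vectors by setting $f(u)_{ij}=0$ if one of the denominators $L_{i'j}(u)$ in (1) vanishes.

**Lemma 5.** *The map $f$ is continuous and order-preserving. For $u,u'\ge0$ and $c\ge0$,*
$$f(cu)=cf(u),\qquad f(u+u')\ge f(u)+f(u').$$
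*For positive $u$ and $u'$,*
$$\|\log f(u)-\log f(u')\|_\infty\le\|\log u-\log u'\|_\infty.\tag{2}$$

*Proof:* For $c_l>0$ and $y_l\ge0$, the Cauchy–Schwarz inequality gives
$$\Big(\sum_l\frac{c_l}{y_l}\Big)^{-1}=\min_\mu\sum_l\frac{\mu_l^2y_l}{c_l},$$
where $\mu$ ranges over probability vectors. Thus each entry of $f$ is the minimum of a compact family of linear functions with non-negative coefficients. This proves everything except (2). For (2), apply $f$ to the inequalities $e^{-s}u'\le u\le e^su'$, where $s$ is the right-hand side of (2). ∎

## III. Properties of the Pseudo-Dual Function

The results of this section hold for every positive vector $u$, whether or not it is an SPA iterate.

**Definition 6.** For $u>0$, let $v_e=\theta_e/L_e(u)$ and $\Phi(u)=\Phi(u,v)$. The row beliefs, the column beliefs, and the *residual* of $u$ are
$$p_{ij}=\frac{u_{ij}}{U_i},\qquad q_{ij}=\frac{v_{ij}}{V_j},\qquad r(u)=\sum_e\Big(\log\frac{1-q_e}{1-p_e}\Big)^+.\qquad\square$$

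Rescaling $u$ does not change $\Phi(u)$, $p$, $q$, or $r(u)$. The entries of $p$ and $q$ lie in $(0,1)$. The rows of $p$ and the columns of $q$ sum to one. Directly from the definitions,
$$\theta_{ij}=U_iV_j\,q_{ij}\,\bar p_{ij},\qquad f(u)_{ij}=U_i\,\frac{q_{ij}\,\bar p_{ij}}{\bar q_{ij}},\tag{3}$$
$$\Phi(u)=\sum_i\log U_i+\sum_j\log V_j+\sum_e\log\bar p_e.\tag{4}$$

**Lemma 7.** *For $\gamma\in\Gamma$, let $\Delta(\gamma,q)=D(\gamma\|q)-D(\bar\gamma\|\bar q)$. Then $\Delta(\gamma,q)\ge0$ and*
$$\Delta(\gamma,q)-r(u)\le\Phi(u)+F_{\rm B}(\gamma)\le D(\gamma\|q).$$

*Proof:* Let $\gamma_j$ and $q_j$ denote the $j$th columns. Their contribution to $\Delta(\gamma,q)$ is
$$S(q_j)+\langle\nabla S(q_j),\gamma_j-q_j\rangle-S(\gamma_j),$$
which is non-negative by Theorem 3.

Next, substitute the first identity of (3) into $F_{\rm B}(\gamma)$ and add (4). Because $\gamma$ is doubly stochastic, the terms $\log U_i$ and $\log V_j$ cancel. We obtain
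$$\Phi(u)+F_{\rm B}(\gamma)=D(\gamma\|q)-D(\bar\gamma\|\bar p)=\Delta(\gamma,q)-\sum_e\bar\gamma_e\log\frac{\bar q_e}{\bar p_e}.$$
The vectors $\bar\gamma$ and $\bar p$ both have total mass $|\mathcal E|-n$, so $D(\bar\gamma\|\bar p)\ge0$. This gives the upper bound. The lower bound follows from $0\le\bar\gamma_e\le1$. ∎

**Theorem 8.** *Let $u>0$ and suppose that $r=r(u)<1$. Then there is a $\gamma\in\Gamma$ with $\|\gamma-q\|_1\le2nr$ such that*
$$\Phi(u)+n\log(1-r)\le-F_{\rm B}(\gamma)\le\log\operatorname{perm}_{\rm B}(\theta)\le\Phi(u)+r.$$

*Proof:* The last inequality is Lemma 7 applied to a minimizer of $F_{\rm B}$. The middle one holds for every $\gamma\in\Gamma$.

If $p_e\ge q_e$, then $\log(\bar q_e/\bar p_e)\ge1-\bar p_e/\bar q_e\ge p_e-q_e$. Hence $\sum_e(p_e-q_e)^+\le r$. For every set $I$ of rows and every set $J$ of columns, it follows that
$$\sum_{i\in I,\,j\in J}q_{ij}\ge(|I|-r)-(n-|J|).$$
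The left-hand side is non-negative and $|I|+|J|-n$ is an integer. Therefore the left-hand side is at least $(1-r)(|I|+|J|-n)$.

Give edge $e$ the capacity $q_e/(1-r)$. Join a source to every row and every column to a sink, with unit capacities. By the last estimate, every cut has capacity at least $n$. The max-flow min-cut theorem therefore yields a $\gamma\in\Gamma$ with $(1-r)\gamma\le q$.

This matrix satisfies $D(\gamma\|q)\le-n\log(1-r)$, so Lemma 7 gives the first inequality. Finally,
$$\|\gamma-q\|_1=2\sum_e(\gamma_e-q_e)^+\le2r\sum_e\gamma_e=2nr.\qquad∎$$

Both $\Phi(u)$ and $r(u)$ can be computed with $O(|\mathcal E|)$ operations, so Theorem 8 provides a stopping rule. The next lemma shows that a one-sided condition suffices for a small residual. Messages may grow at any rate, and messages that are negligible within their row may decay at any rate.

**Lemma 9.** *Let $u>0$, $z\ge0$, and $0<\eta\le1/2$. Suppose that*
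$$u\le(1+\eta)f(u)+z\qquad\text{and}\qquad\sum_jz_{ij}\le\eta\,U_i\quad\text{for all }i.$$
*Then $r(u)\le3n\eta$.*

*Proof:* For $e=(i,j)$, let $d_e=z_e/U_i$ and $s_e=\bar q_e/\bar p_e$. By (3), the first hypothesis says that
$$p_es_e\le(1+\eta)q_e+d_es_e.$$
Since $p_es_e=s_e-1+q_e$, this is the same as $s_e(1-d_e)\le1+\eta q_e$. As $d_e\le1/2$, we get $(\log s_e)^+\le\eta q_e+2d_e$. Now sum over $e$, using $\sum_eq_e=n$ and $\sum_ed_e\le n\eta$. ∎

## IV. Sum-Product-Algorithm-Based Computation of the Bethe Permanent

### A. The Undamped Algorithm

Individual messages can decay exponentially fast. The following lemma will show that their row sums cannot. The vector $w$ in it may have zero entries.

**Lemma 10.** *For every $0<\xi\le1$ there is a $w\in[0,1]^{\mathcal E}$ such that $w\le(1+\xi)f(w)$ and all row sums of $w$ are at least*
$$\tau=\Big(\frac{\xi}{n^2\kappa}\Big)^{n-1}.$$
*If $\theta$ is positive, one can take $\tau=1/(n\kappa)$ instead.*

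*Proof:* See Appendix A. ∎

We can now prove the main result. The average in it is used only for the output and is never fed back into the SPA.

**Theorem 11.** *Let $0<\varepsilon\le1$ and $\eta=\varepsilon/(6n^2)$. Run the SPA from any positive $u^{(0)}$, and define*
$$\hat u^{(0)}=u^{(0)},\qquad\hat u^{(t)}=u^{(t)}+\frac{\hat u^{(t-1)}}{1+\eta}.$$
*Let $\ell=1$ if $\theta$ is positive, and let $\ell=n$ otherwise. Then, for every*
$$T\ge\frac{12n^2}{\varepsilon}\Big(\ell\log\frac{18n^4\kappa}{\varepsilon}+\log\kappa_0\Big),$$
*the vector $u=\hat u^{(T)}$ has the following properties.*

1. *Its residual satisfies $r(u)\le\varepsilon/(2n)$.*
2. *It satisfies $|\Phi(u)-\log\operatorname{perm}_{\rm B}(\theta)|\le\varepsilon$.*
3. *Its beliefs satisfy $\|q-\gamma\|_1\le\varepsilon$ for some $\gamma\in\Gamma$ with $F_{\rm B}(\gamma)\le\min_\Gamma F_{\rm B}+\varepsilon$.*

*Proof:* After rescaling, we may assume that $\mathbf 1\le u^{(0)}\le\kappa_0\mathbf 1$. We have $u=\sum_{t=0}^T(1+\eta)^{t-T}u^{(t)}$, so Lemma 5 gives
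$$(1+\eta)f(u)\ge\sum_{t=0}^T(1+\eta)^{t+1-T}u^{(t+1)}\ge u-z,\qquad\text{where }z=(1+\eta)^{-T}u^{(0)}.$$
This is the first hypothesis of Lemma 9.

To verify the second, take $w$ and $\tau$ from Lemma 10 with $\xi=\eta/3$. Since $u^{(0)}\ge w$, induction and Lemma 5 give $u^{(t)}\ge(1+\xi)^{-t}w$ for all $t$. Using $u\ge u^{(T)}$ and $\eta\le1/24$, we obtain
$$\frac{\sum_jz_{ij}}{U_i}\le\frac{n\kappa_0}{\tau}\Big(\frac{1+\eta/3}{1+\eta}\Big)^T\le\frac{n\kappa_0}{\tau}\,e^{-\eta T/2}.$$
The right-hand side is at most $\eta$ once $T\ge\frac2\eta\log\frac{n\kappa_0}{\eta\tau}$. Our hypothesis on $T$ implies this, because in both cases of Lemma 10
$$\frac{n}{\eta\tau}\le\Big(\frac{3n^2\kappa}{\eta}\Big)^{\ell}=\Big(\frac{18n^4\kappa}{\varepsilon}\Big)^{\ell}.$$

Lemma 9 now gives $r=r(u)\le3n\eta=\varepsilon/(2n)$, which is Property 1. Since $n\ge2$, we have $r\le\varepsilon/4$ and $-n\log(1-r)\le nr/(1-r)\le2\varepsilon/3$. Properties 2 and 3 follow from Theorem 8. ∎

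### B. The Damped Algorithm

In practice the messages are often damped in the logarithmic domain [3]. If they are also confined to a finite range, no separate average is needed.

**Theorem 12.** *Let $0<\alpha<1$, $0<\varepsilon\le1$, and $\mathbf 1\le u^{(0)}\le\kappa_0\mathbf 1$. Let $T$ be a positive integer such that*
$$\alpha(1-\alpha)T\ge\frac{64n^4\Lambda^2}{\varepsilon^2},\qquad\text{where }\Lambda=n\log(3n^2\kappa T)+\log\kappa_0.$$
*Let $\tilde f$ be $f$ with every entry truncated to $[e^{-\Lambda},e^{\Lambda}]$, and iterate*
$$u^{(t+1)}_e=\big(u^{(t)}_e\big)^{1-\alpha}\big(\tilde f(u^{(t)})_e\big)^{\alpha}.$$
*Then $u=u^{(T)}$ has Properties 1–3 of Theorem 11.*

*Proof:* We use a theorem of Cominetti, Soto, and Vaisman [14]. If $g$ is a non-expansive self-map of a bounded convex subset $C$ of a normed space, and $x_{t+1}=(1-\alpha)x_t+\alpha g(x_t)$ with $x_0\in C$, then
$$\|x_T-g(x_T)\|\le\frac{\operatorname{diam}C}{\sqrt{\pi\alpha(1-\alpha)T}}.$$
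By (2), this applies to $g=\log\circ\tilde f\circ\exp$ on $C=[-\Lambda,\Lambda]^{\mathcal E}$ with the maximum norm. With $\eta=\varepsilon/(6n^2)$, the bound is at most $\varepsilon/(4\sqrt\pi n^2)\le\log(1+\eta)$. Hence
$$u\le(1+\eta)f(u)+z,\qquad\text{where }z=2e^{-\Lambda}\mathbf 1.$$

Take $w$ from Lemma 10 with $\xi=1/T$ and $\tau=(n^2\kappa T)^{-(n-1)}$. As $w\le\mathbf 1$, the bound $u^{(t)}\ge(1+\xi)^{-t}w$ again follows by induction. Thus $U_i\ge\tau/3$ for all $i$. Each row sum of $z$ is at most $2n(3n^2\kappa T)^{-n}\le\tau/(9T)$. This is at most $\eta U_i$, because $T\ge1/\eta$. Lemma 9 and Theorem 8 finish the proof as before. ∎

## V. Limits on the Speed of Convergence

### A. The Last Undamped Iterate

Both examples below use the standard initialization and the estimate $Z_t=\exp\Phi(u^{(t)},v^{(t)})$ of [1].

**Example 13.** Let $\theta$ be the $3\times3$ matrix with diagonal entries $2$ and off-diagonal entries $1$. Average a minimizer of $F_{\rm B}$ over simultaneous row and column permutations. By convexity, the result is a minimizer whose off-diagonal entries have a common value $y\in[0,1/2]$. Its free energy is
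$$-\log8+3\big((1-2y)\log(1-2y)-2(1-y)\log(1-y)\big).$$
By strict convexity of $x\log x$, this exceeds $-\log8$ whenever $y>0$. So the identity matrix is the unique minimizer, and $\operatorname{perm}_{\rm B}(\theta)=8$.

Let $x_t$ be the ratio of a diagonal to an off-diagonal entry of $u^{(t)}$. Each half-iteration increases this ratio by one, so $x_t=\sqrt2+2t$. Substituting into Definition 4 gives
$$Z_t=8\Big(1-\frac1{(x_t+1)^2}\Big)^3.$$
The error is therefore of order $t^{-2}$, although $\theta$ meets the assumptions of [1, Theorem 32]. The proof given there covers a minimum at a vertex only if the eigenvalue $\rho$ of [1, Theorem 26] is less than one. Here $\rho=1$. □

**Example 14.** First let $B=\begin{pmatrix}1&1\\16&16\end{pmatrix}$, for which $\operatorname{perm}_{\rm B}(B)=16$. The SPA messages are constant along each row and have period two. Their values in the two rows are as follows.

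| | $u^{(t)}$ | $v^{(t)}$ |
|---|---|---|
| $t$ odd | $(1/4,\ 16)$ | $(1,\ 4)$ |
| $t$ even | $(1,\ 4)$ | $(4,\ 1)$ |

Hence $Z_t=256/25$ for all $t\ge1$, which is the wrong value.

Now let $\theta$ be the positive $4\times4$ matrix with two diagonal blocks $B$ and all other entries equal to a small $\xi>0$. Evaluating $F_{\rm B}$ at the identity matrix shows that $\operatorname{perm}_{\rm B}(\theta)\ge256$.

As long as the messages inside the blocks stay within a factor two of the periodic orbit, the other messages are $O(\xi)$, apart from their initial values $\sqrt\xi$. An iteration then acts inside the blocks as it does for $B$, up to a factor $1+O(\xi)$. In the first iteration the factor is $1+O(\sqrt\xi)$. By (2), these errors at most add up on the logarithmic scale. So, while $\sqrt\xi+t\xi$ is below a small constant,
$$Z_t=(256/25)^2\big(1+O(\sqrt\xi+t\xi)\big).$$
Since $(256/25)^2<105$, there is a $c>0$ such that, for all small $\xi$, we have $Z_t\le\frac12\operatorname{perm}_{\rm B}(\theta)$ for $1\le t\le c/\xi$.

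Here $\kappa=16/\xi$. Thus $Z_t$ needs $\Omega(\kappa)$ iterations to come within a factor two, whereas Theorem 11 needs $O(\log\kappa)$. □

### B. Arbitrary Averages of the Messages

**Theorem 15.** *There is a $c>0$ such that the following holds for all sufficiently large multiples $n$ of three and all $0<\varepsilon\le1/2$. There are an $n\times n$ zero/one matrix $\theta$ and initial messages with $\log\kappa_0=O(n\log(n/\varepsilon))$ such that every convex combination $\hat u$ of the SPA iterates $u^{(t)}$, $0\le t\le cn^3/\varepsilon$, satisfies*
$$\Phi(\hat u)>\log\operatorname{perm}_{\rm B}(\theta)+\varepsilon.$$

*Proof:* See Appendix B. ∎

On these instances Theorem 11 needs $O(n^3\varepsilon^{-1}\log(n/\varepsilon))$ iterations. No other choice of averaging weights can therefore save more than the logarithmic factor.

## VI. Permanents of Lifted Matrices

Let $P=(P^{(i,j)})$ be a collection of $n^2$ permutation matrices of size $M\times M$. The lifting $\theta^{\uparrow P}$ is the block matrix with blocks $\theta_{ij}P^{(i,j)}$. Liftings correspond to the finite graph covers that characterize the Bethe permanent in [1, Theorem 39].

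Regard $\operatorname{perm}(\theta^{\uparrow P})$ and $\operatorname{perm}(\theta)^M$ as polynomials in the entries of $\theta$. The stronger part of [1, Conjecture 52] proposes that, for every $P$, each coefficient of the first polynomial is at most the corresponding coefficient of the second. This holds on average over $P$ [18], and it holds for $M=2$ by the argument of [20]. It fails in the next case.

**Theorem 16.** *Let $M=3$ and $n=10N$ with $N\ge1$. There are a collection $P$ of cyclic shift matrices and a monomial of $\operatorname{perm}(\theta)^3$ whose coefficient in $\operatorname{perm}(\theta^{\uparrow P})$ is at least*
$$\frac{(73/72)^N}{(4N+1)^4}$$
*times its coefficient in $\operatorname{perm}(\theta)^3$.*

*Proof:* See Appendix C. ∎

The factor exceeds one for large $N$. In particular, the coefficientwise statement claimed in [19] is false. Theorem 16 does not decide the weaker conjecture that $\operatorname{perm}(\theta^{\uparrow P})\le\operatorname{perm}(\theta)^M$ for every non-negative $\theta$ and every $P$ [1, Conjecture 51].

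## VII. Conclusions

For every non-negative matrix, the averaged messages of the undamped SPA give a certified approximation of the Bethe permanent after polynomially many iterations. The last iterate alone does not, and other averaging weights can improve the worst-case dependence on $n$ and $\varepsilon$ by at most a logarithmic factor.

We have not closed this logarithmic gap, and we have not determined whether the truncation in Theorem 12 can be omitted. The inequality $\operatorname{perm}(\theta^{\uparrow P})\le\operatorname{perm}(\theta)^M$ also remains open. By Theorem 16, it cannot be proved by comparing coefficients one at a time.

## Appendix A: Proof of Lemma 10

A square matrix with positive permanent is *fully indecomposable* if every non-empty proper set $J$ of columns is adjacent to more than $|J|$ rows. Such a matrix satisfies Assumption 2 if its size is at least two. We write $W_i$ for the row sums of $w$.

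### A. Fully Indecomposable Matrices

In this case we construct $w$ with $w\le f(w)$.

Let $\delta>0$. Apply Brouwer's theorem to the map
$$u\mapsto\frac{f(u)+\delta\mathbf 1}{\|f(u)+\delta\mathbf 1\|_1}$$
on the probability vectors. This gives a positive $u$ with $f(u)+\delta\mathbf 1=\mu u$ for some $\mu>0$.

The beliefs of $u$ satisfy $\sum_ep_e=\sum_eq_e$, so some edge has $q_e\ge p_e$. By (3), this edge has $f(u)_e\ge u_e$, and so $\mu\ge1$. Thus $u\le f(u)+\delta\mathbf 1$. By (3) again,
$$p_{ij}\bar q_{ij}\le q_{ij}\bar p_{ij}+\delta/U_i,\qquad\text{that is,}\qquad p_{ij}\le q_{ij}+\delta/U_i.$$

Let $w$ be a limit point of these vectors as $\delta\to0$, rescaled so that $\max_iW_i=1$. Then $w\le f(w)$ by continuity. Since the columns of $q$ sum to one,
$$\sum_{i:\,W_i>0}\frac{w_{ij}}{W_i}\le1\qquad\text{for every column }j.\tag{5}$$
Keeping a single term of the sum in (1), we also get
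$$w_{ij}\le f(w)_{ij}\le\kappa\,W_{i'}\qquad\text{whenever }i'\ne i\text{ and }(i',j)\in\mathcal E.\tag{6}$$

Order the rows so that $1=W_1\ge\dots\ge W_n$. Suppose that $k<n$ and $W_k>0$. Let $J$ be the set of columns $j$ such that $w_{ij}\ge W_i/n^2$ for some $i\le k$. By (5),
$$k=\sum_j\sum_{i\le k}\frac{w_{ij}}{W_i}\le|J|+\frac{nk}{n^2}<|J|+1.$$
Hence $|J|\ge k$, and $J$ is adjacent to some row $i'>k$. Then (6) gives $W_{k+1}\ge W_{i'}\ge W_k/(n^2\kappa)$. By induction, all row sums are at least $(n^2\kappa)^{-(n-1)}$.

If $\theta$ is positive, choose $j$ with $w_{1j}\ge1/n$. Then (6) gives $W_i\ge1/(n\kappa)$ for all $i$.

### B. General Matrices

Since $\operatorname{perm}(\theta)>0$, we can permute rows and columns so that $\theta$ is block upper triangular with fully indecomposable diagonal blocks [21, Section 4.2]. Let these blocks have sizes $n_1,\dots,n_k$.

For each block $a$ with $n_a\ge2$, let $w^{(a)}$ be the vector constructed above. If $n_a=1$, let $w^{(a)}=1$. In both cases the row sums of $w^{(a)}$ lie in $[\tau_a,1]$, where $\tau_a=(n^2\kappa)^{-(n_a-1)}$. Define
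$$c_1=1,\qquad c_{a+1}=\frac{\xi\,c_a\tau_a}{n\kappa}.$$
Let $w=c_aw^{(a)}$ on the $a$th diagonal block, and let $w=0$ on all other edges.

By (1), we have to show that every edge $(i,j)$ with $w_{ij}>0$ satisfies
$$\sum_{i'\ne i}\frac{w_{ij}\,\theta_{i'j}}{\theta_{ij}\,L_{i'j}(w)}\le1+\xi.$$
Suppose that $(i,j)$ lies in block $b$. The rows $i'$ of block $b$ contribute at most $1$, by the choice of $w^{(b)}$. Every other row $i'$ adjacent to $j$ belongs to an earlier block, and so $L_{i'j}(w)=W_{i'}\ge c_{b-1}\tau_{b-1}$. These rows contribute at most $n\kappa c_b/(c_{b-1}\tau_{b-1})=\xi$.

Finally, every row sum of $w$ is at least
$$c_k\tau_k=\Big(\frac{\xi}{n\kappa}\Big)^{k-1}(n^2\kappa)^{-(n-k)}\ge\Big(\frac{\xi}{n^2\kappa}\Big)^{n-1}.\qquad∎$$

## Appendix B: Proof of Theorem 15

Let $n=3K$ and $c_1=\frac29e^{-6}$. Assume that $K-1>18/c_1$, and put
$$\delta=\frac{2\varepsilon}{c_1(K-1)},\qquad\beta=\frac{\delta}{2K}.$$
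Note that $9\delta<\varepsilon$.

*The matrix.* Let $\theta$ be the block bidiagonal matrix with $K$ all-one $3\times3$ blocks on the diagonal and $3\times3$ identity blocks on the superdiagonal. We call the edges in the identity blocks *links*. Every $\gamma\in\Gamma$ vanishes on the links, because $\theta$ is block triangular. By convexity and symmetry, $F_{\rm B}$ is minimized by the matrix $\gamma^*$ that equals $1/3$ on the diagonal blocks.

*The messages.* Consider vectors that take one value $a_k$ on the $k$th diagonal block and one value $b_k$ on the links in block $(k,k+1)$. Put $b_K=0$. The map $f$ preserves this form and acts by
$$a_k'=\Big(\frac{2}{2a_k+b_k}+\frac1{3a_{k-1}}\Big)^{-1},\qquad b_k'=\frac{2a_{k+1}+b_{k+1}}{3},$$
where the term $1/(3a_{k-1})$ is absent for $k=1$.

Let $\zeta_k=\delta k(K-k)/K^2$ for $0\le k\le K$. Define $u^{(0)}$ by
$$a_1=1,\qquad a_{k+1}=\frac{3\zeta_ka_k}{2+\zeta_{k+1}},\qquad b_k=\zeta_ka_k.$$
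Its entries lie in $[\beta^K,1]$, so $\log\kappa_0=O(n\log(n/\varepsilon))$. Substitution gives
$$b'_k=b_k,\qquad a_k'=a_k\,\frac{2+\zeta_k}{2+\zeta_{k-1}}.$$
Since $|\zeta_k-\zeta_{k-1}|\le\delta/K$, we have $\|\log u^{(1)}-\log u^{(0)}\|_\infty\le\beta$. By (2), the same bound holds for every pair of consecutive iterates.

Let $\hat u$ be a convex combination of the iterates with
$$t\le K/\beta=c_1K^2(K-1)/\varepsilon.$$
Then $e^{-K}u^{(0)}\le\hat u\le e^Ku^{(0)}$. Moreover, $f(\hat u)\ge e^{-\beta}\hat u$ by Lemma 5. Lemma 9, with $\eta=2\beta$ and $z=0$, gives $r(\hat u)\le9\delta$.

*The beliefs on the links.* Let $\hat a_k,\hat b_k$ be the values of $\hat u$, and let $x_k$ be its column belief on a link in block $(k,k+1)$. The corresponding odds satisfy
$$o_k=\frac{x_k}{1-x_k}=\frac{2\hat a_{k+1}+\hat b_{k+1}}{9\hat a_k}\ge\frac{2\hat a_{k+1}}{9\hat a_k}.$$
Using $(K-1)!\ge(K/e)^{K-1}$, we find
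$$\frac{\hat a_K}{\hat a_1}\ge e^{-2K}\prod_{k=1}^{K-1}\zeta_k\ge(e^{-6}\delta)^{K-1}.$$
Hence $\prod_ko_k\ge(c_1\delta)^{K-1}$. The AM–GM inequality gives $\sum_ko_k\ge c_1(K-1)\delta=2\varepsilon$. Since $\varepsilon\le1/2$,
$$\sum_kx_k\ge\frac{\sum_ko_k}{1+\sum_ko_k}\ge\varepsilon.$$

*The error.* A column of block $k+1$ has belief $(1-x_k)/3$ on each of its three block edges and belief $x_k$ on its link. Its contribution to $\Delta(\gamma^*,q)$ is therefore $2\log(1+x_k/2)\ge2x_k/3$. The columns of the first block contribute zero. Thus $\Delta(\gamma^*,q)\ge2\sum_kx_k\ge2\varepsilon$. By Lemma 7,
$$\Phi(\hat u)-\log\operatorname{perm}_{\rm B}(\theta)=\Phi(\hat u)+F_{\rm B}(\gamma^*)\ge2\varepsilon-9\delta>\varepsilon.\qquad∎$$

## Appendix C: Proof of Theorem 16

Let $G$ be a simple cubic bipartite graph on $n$ rows and $n$ columns, and give each edge $e$ a shift $h_e\in\mathbb Z_3$. A *coloring* assigns to each edge a color $c_e\in\mathbb Z_3$. The row endpoint of $e$ sees $c_e$, the column endpoint sees $c_e+h_e$, and every vertex must see three different colors.

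For each edge $(i,j)$ of $G$, let $P^{(i,j)}$ be the cyclic shift by $h_{ij}$. Let the other $P^{(i,j)}$ be identity matrices. Colorings correspond to the perfect matchings of the lifted graph that use exactly one copy of each edge of $G$. Their number is therefore the coefficient of $\prod_{e\in G}\theta_e$ in $\operatorname{perm}(\theta^{\uparrow P})$.

When all shifts are zero, this number is the coefficient of the same monomial in $\operatorname{perm}(\theta)^3$. It is positive by König's edge coloring theorem. We construct a graph in which non-zero shifts increase the number of colorings.

### A. A Graph with Ten Vertices

Let $A$ be the complete graph on $\{1,2,3,4\}$ with every edge subdivided once. Attach a half-edge to each of the six subdivision vertices $ab$. Let $x_{ab}$ be the color that vertex $a$ sees on its edge to $ab$, and let $s_{ab}$ be the color of the half-edge at $ab$. All shifts are zero, except that the vertex $12$ sees $x_{12}+h$ on its edge to vertex $1$.

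**Lemma 17.** *The number of colorings of $A$ with prescribed $(s_{13},s_{23})$ depends only on $h$ and on $d=s_{13}-s_{23}$. For $d=0,1,2$, it equals*
$$8,\ 16,\ 16\quad\text{if }h=0,\qquad\qquad8,\ 18,\ 14\quad\text{if }h=1.$$

*Proof:* Adding a constant to all colors proves the first claim. To find the numbers, we drop the constraint at the vertex $12$ and count colorings according to $d$ and $g=x_{21}-x_{12}$. The dropped constraint is $g\ne h$.

Fix $(x_{31},x_{32},x_{34})=(1,2,0)$. There are four possibilities for $(x_{12},s_{13},x_{14})$, which label the rows of the table below. There are four for $(x_{21},s_{23},x_{24})$, which label its columns. Vertex $4$ needs a permutation of the colors with $x_{4a}\ne x_{a4}$ for $a=1,2,3$. There is no such permutation if $x_{14}=x_{24}=x_{34}$, and there are exactly two otherwise. The table lists $(g,d)$ for the feasible cases.

| | $(2,1,1)$ | $(1,1,2)$ | $(2,0,0)$ | $(0,0,2)$ |
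|---|---|---|---|---|
| $(2,2,1)$ | $(0,1)$ | $(2,1)$ | $(0,2)$ | $(1,2)$ |
| $(1,2,2)$ | $(1,1)$ | $(0,1)$ | $(1,2)$ | $(2,2)$ |
| $(1,0,0)$ | $(1,2)$ | $(0,2)$ | none | $(2,0)$ |
| $(0,0,1)$ | $(2,2)$ | $(1,2)$ | $(2,0)$ | $(0,0)$ |

Let $m(g,d)$ be the number of occurrences of $(g,d)$ in this table. The six choices at vertex $3$ are related by the maps $x\mapsto\pm x+c$, which send $(g,d)$ to $\pm(g,d)$. So the number of colorings with given $g$ and given $(s_{13},s_{23})$ is $2\big(m(g,d)+m(-g,-d)\big)$. Its values are as follows.

| | $d=0$ | $d=1$ | $d=2$ |
|---|---|---|---|
| $g=0$ | 4 | 8 | 8 |
| $g=1$ | 4 | 6 | 10 |
| $g=2$ | 4 | 10 | 6 |

Adding the two rows with $g\ne h$ proves the lemma. ∎

### B. Doubling the Graph

Take one copy of $A$ in which $1,2,3,4$ are rows, and a mirror copy in which they are columns. Use the same $h$ in both. Join the two half-edges at $13$ into an edge with zero shift, and do the same at $23$.

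The resulting graph $H$ has ten rows and ten columns, and four half-edges remain on each side. By Lemma 17, its number of colorings is
$$3(8^2+16^2+16^2)=1728\quad\text{if }h=0,\qquad3(8^2+18^2+14^2)=1752\quad\text{if }h=1.$$

Suppose that $h=0$. Each color occurs on four of the twelve full edges of $A$, and hence on exactly two of its six half-edges. So the four remaining half-edges carry the same color multiplicities on the two sides of $H$. Up to order, these multiplicities are $(2,2,0)$ if $s_{13}=s_{23}$ and $(2,1,1)$ otherwise. By Lemma 17, their generating polynomial over all colorings of $H$ is
$$Q(y)=64\sum_{a<b}y_a^2y_b^2+512\,y_0y_1y_2\,(y_0+y_1+y_2).$$
For a probability vector $y$, this gives
$$Q(y)=64\Big(\Big(\sum_{a<b}y_ay_b\Big)^2+6y_0y_1y_2\Big)\le64\Big(\frac19+\frac6{27}\Big)=\frac{1728}{81}.\tag{7}$$

### C. Joining the Half-Edges

Take $N$ copies of $H$. Join the $4N$ half-edges at rows to the $4N$ half-edges at columns by a uniformly random bijection. The resulting graph $G$ is cubic and bipartite, with $n=10N$. It is simple, because each subdivision vertex has only one edge to another subdivision vertex.

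First let all shifts be zero. Consider a coloring of the $N$ copies whose half-edges have color multiplicities $m=(m_0,m_1,m_2)$ on each side. It is consistent with the random bijection with probability $1/\binom{4N}{m}$. The expected number of colorings of $G$ is therefore
$$\sum_m\frac{[y^m]\,Q(y)^N}{\binom{4N}{m}},$$
where $[y^m]$ denotes the coefficient of $y^m=y_0^{m_0}y_1^{m_1}y_2^{m_2}$.

The sum has at most $(4N+1)^2$ terms. For a given $m$, put $y=m/(4N)$. Then $m$ is a most likely outcome of the multinomial distribution with parameter $y$, and so $\binom{4N}{m}y^m\ge(4N+1)^{-2}$. The numerator is at most $Q(y)^N/y^m$. By (7), the expected number of colorings is at most
$$(4N+1)^4\Big(\frac{1728}{81}\Big)^N.$$
Fix a bijection for which the number of zero-shift colorings is at most this bound.

On this graph, now take $h=1$ in every copy of $H$, and choose independent uniform shifts on the $4N$ new edges. Each of the $1752^N$ colorings of the copies is consistent with these shifts with probability $3^{-4N}$. Some choice of shifts therefore admits at least $(1752/81)^N$ colorings. Since $1752/1728=73/72$, the theorem follows. ∎
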